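\documentclass{amsart}
\usepackage{amsmath,amssymb,framed,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sid}{\Sigma_{\mathrm{id}}}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Cell}{\operatorname{Cell}}
\newcommand{\ptr}[1]{{\uparrow}#1}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Cyclic Sharing Structures modulo Bisimulation]
{Initial Algebra Semantics for Cyclic Sharing Structures modulo Bisimulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamana showed that rooted edge-ordered graphs, taken up to isomorphism, are
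the closed terms of an inductive family. Cyclic data are more often compared
by bisimilarity, and their edges need not be ordered. We give an inductive
family, with local typing rules and no equations, in which each bisimilarity
class has exactly one term. That term is the depth-first search tree of the
minimal graph. The construction works for the finite coalgebras of every set
functor, and for signatures it contains Hamana's theorem as a special case.
We also determine what such a syntax must cost. For a finite signature with at
least two symbols and maximal arity $k\ge2$, the least number of types that
selects the minimal graphs with at most $n$ nodes is $n^{(k-1)n/2}$, up to a
factor $2^{O(n)}$.
\end{abstract}

\maketitle

\section{Introduction}

A finite term can be taken apart by pattern matching, compared by inspection,
and reasoned about by induction. Hamana \cite{Ham10} showed that graphs with
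cycles and sharing can be given the same advantages. He writes a graph as its
depth-first search tree, with pointers for the remaining edges, and types the
pointers by the shapes of the surrounding subtrees. The well-typed terms form
the initial algebra of a functor, no equations are imposed, and each graph has
one term.

That theorem has two restrictions. The edges leaving a node must be ordered,
which excludes transition systems, non-well-founded sets and Markov chains.
Moreover, graphs are identified only when they are isomorphic. Thus the cyclic
lists $x=1:x$ and $y=1:1:y$ have different terms, and a function defined by
structural recursion may tell them apart. This suggests two goals.
\begin{enumerate}[{[I]}]
\item To find an inductive family without equations that represents graphs
uniquely \emph{up to bisimilarity}, for every kind of branching. Its rules
should be local, and should not call a minimisation procedure.
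\item To do so with types as small as Hamana's shape trees.
\end{enumerate}
We reach goal [I], and we prove that goal [II] is incompatible with a compact
representation.

\subsection{Variations on uniqueness}
The representations by binders in \cite{GHUV06,OC12}, like that of
\cite{Ham10}, distinguish bisimilar graphs. Hamana later treated cyclic
datatypes modulo bisimulation \cite{Ham17} by imposing the axioms of iteration
theories, so that each class has many terms. Chernev, C\^irstea, Hansen and
Kupke \cite{CCHK25} characterise the \emph{thin} behaviours of an analytic
functor as an initial algebra, using an infinitary constructor and one
equation. Thinness excludes a node that lies on two incomparable cycles.
Ad\'amek, Milius, Moss and Sousa \cite{AMMS13} describe the behaviours of
finite coalgebras as the finite \emph{well-pointed} coalgebras, those without
proper subobjects or quotients. Their description is unique but not inductive.
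We know of no earlier syntax that meets goal [I].

\subsection{Basic idea}
Each bisimilarity class contains one minimal graph, so the task is to generate
exactly the minimal graphs. Minimality is a global property. However, the
function that records where two nodes first differ is the \emph{only} solution
of a one-step equation. We therefore let a term declare this function as it
goes. A new node names an old node that it resembles most, and says where the
two will first differ. The declarations form a tree, which takes the place of
the shape tree, and the one-step equation confines each later edge to a part of
that tree. Since the equation has just one solution, the declarations introduce
no duplicates.

\subsection{Formulation}
The following statements summarise the paper.

\begin{thmA}
For every functor $F:\Set\to\Set$ there are two typing rules whose terms form
the initial algebra of a polynomial functor on indexed sets, and whose closed
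terms are in bijection with the finite pointed $F$-coalgebras modulo
behavioural equivalence. A term has one node for each node of the minimal
coalgebra, and the rule for a node compares it with at most two others.
\end{thmA}

This is Theorem~\ref{th:gen}. For signatures we give a finer system
(Theorems~\ref{th:uniq} and~\ref{th:ini}), in which any chosen set of symbols
may keep their identity. Choosing none gives bisimilarity, and choosing all
gives Hamana's uniqueness and initiality theorems.

For goal [II] we consider every possible way of typing terms with pointers.
Let $Q(n)$ be the number of types, and $L(n)$ the number of nodes per term,
that a system uses for the trees with at most $n$ distinct subtrees.

\begin{thmB}
Let $\Sigma$ be a finite signature with at least two symbols and maximal arity
$k\ge2$. Consider systems with exactly one closed derivation for each
bisimilarity class.
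\begin{enumerate}[\rm(i)]
\item Among those that select the minimal graphs, the least possible $Q(n)$ is
$n^{(k-1)n/2}$, up to a factor $2^{O(n)}$.
\item Suppose that at least two symbols have positive arity. Then
$Q(n)\le2^{O(n)}$ forces $L(n)=\Omega(n\log n)$, and $Q(n)\le n^{O(1)}$ forces
$L(n)\ge k^{n-o(n)}$.
\end{enumerate}
\end{thmB}

Hamana's system has $2^{O(n)}$ types for the graphs with $n$ nodes, so (i)
rules out types of that size.

\subsection{Organisation}
Section~\ref{sec:syn} gives the syntax for signatures, and
Section~\ref{sec:ini} its initial algebra semantics. Section~\ref{sec:gen}
treats arbitrary functors. Theorem~B is proved in Section~\ref{sec:low}.
Section~\ref{sec:var} varies its hypotheses, and Section~\ref{sec:rel} traces
the techniques to their sources.

\section{Abstract Syntax for Reduced Graphs}\label{sec:syn}

\subsection{Graphs and raw terms}
Fix a signature $\Sigma$, possibly infinite, whose symbols have finite arities.
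Write $[n]=\{1,\dots,n\}$. A \emph{graph} is a finite set of nodes with a root.
Each node $x$ has a label $\ell(x)\in\Sigma$ and children $x_i$ for
$1\le i\le\ar\ell(x)$, and all nodes are reachable from the root.
\emph{Raw terms} are given by
\[
t::=\ptr{i}\mid f(t_1,\dots,t_{\ar f})\qquad(i\ge1,\ f\in\Sigma).
\]
The \emph{nodes} of $t$ are its occurrences of symbols, numbered from left to
right, and $|t|$ is their number. A pointer $\ptr i$ preceded by $n$ nodes
refers to node $n+1-i$. A term is \emph{closed} if all its pointers refer to
nodes, and it then describes a graph $\gr(t)$. As in \cite{Ham10}, a pointer
can reach exactly the ancestors and the nodes to its left. Only the notation
for the target differs.

\begin{lemma}[\cite{Ham10}]\label{lem:dfs}
The map $\gr$ is a bijection from closed raw terms to isomorphism classes of
graphs.
\end{lemma}
\begin{proof}
Depth-first search turns a graph into a closed term that describes it. As
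pointers refer only to earlier nodes, the search of $\gr(t)$ returns $t$.
\end{proof}

\subsection{Separating words}
Fix a set $\Sid\subseteq\Sigma$ of symbols \emph{with identity}. One may think
of these as mutable cells and of the others as values. Two nodes \emph{clash}
if their labels differ, or if they are distinct nodes with a label in $\Sid$.
Not clashing is an equivalence relation.

Let $W$ be the set of words whose letters are the integers $i\ge1$ with
$i\le\ar f$ for some $f$. Order $W$ first by length and then lexicographically.
This is a well-order, and $w\mapsto iw$ is strictly increasing. Add a top
element $\infty$, with $i\infty=\infty$ and $\min\emptyset=\infty$.

Write $x\cdot w$ for the node reached from $x$ along $w$, if there is one. Let
$D(x,y)$ be the least $w$ such that $x\cdot w$ and $y\cdot w$ exist and clash,
or $\infty$ if there is no such word. A larger value of $D$ means that the
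nodes are \emph{nearer}.

\begin{lemma}\label{lem:D}
In every graph, $D$ is symmetric and $D(x,z)\ge\min(D(x,y),D(y,z))$. It is the
only function $\delta$ with values in $W\cup\{\infty\}$ such that
\begin{equation}\label{eq:step}
\delta(x,y)=
\begin{cases}
\eps&\text{if $x$ and $y$ clash,}\\
\min_{i\le\ar\ell(x)} i\,\delta(x_i,y_i)&\text{otherwise.}
\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
Symmetry and \eqref{eq:step} follow from the definition of $D$. Suppose that
$w=D(x,z)$ is smaller than $D(x,y)$ and $D(y,z)$. The paths from $x$ and $y$
along $w$ carry the same labels, so $y\cdot w$ exists. It clashes with neither
$x\cdot w$ nor $z\cdot w$, although these two clash. This is a contradiction.

Let $\delta$ satisfy \eqref{eq:step}. We show by induction on $m$ that
$\delta(x,y)=D(x,y)$ whenever one of the two has length less than $m$. The case
$m=0$ is vacuous, and clashing pairs are immediate. For any other pair, the
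induction hypothesis says that the two minima in \eqref{eq:step} have the same
candidates of length less than $m+1$. This gives the step.
\end{proof}

A graph is \emph{reduced} if $D(x,y)=\infty$ only for $x=y$. In any graph,
$D(x,y)=\infty$ is an equivalence relation compatible with labels and children.
The quotient by it preserves $D$, and so is reduced. Two graphs are
\emph{equivalent} if these quotients are isomorphic. For $\Sid=\emptyset$,
equivalent graphs are those that unfold to the same tree, that is, bisimilar
graphs, and reduced means minimal. For $\Sid=\Sigma$, equivalent means
isomorphic.

\subsection{Contexts}
A \emph{context} $\Gamma$ consists of a set $[n]$ of labelled nodes, a
symmetric function $\delta:[n]^2\to W\cup\{\infty\}$, and a partial assignment
of children $x_i\in[n]$, such that:
\begin{enumerate}[(C1)]
\item $\delta(x,y)=\infty$ iff $x=y$; $\delta(x,y)=\eps$ iff $x$ and $y$ clash;
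and if $\delta(x,y)$ begins with $i$ then $i\le\ar\ell(x)$;
\item $\delta(x,z)\ge\min(\delta(x,y),\delta(y,z))$;
\item if $\delta(x,y)\ne\eps$ and $x_i,y_i$ are assigned, then
$i\,\delta(x_i,y_i)\ge\delta(x,y)$, with equality if $\delta(x,y)$ begins with
$i$.
\end{enumerate}
Equality holds in (C2) whenever the two arguments of the minimum differ. By
(C2), $\delta$ can be drawn as a tree whose leaves are the nodes, with
$\delta(x,y)$ written at the lowest common ancestor of $x$ and $y$. The typing
rules never test (C1)--(C3). They use two operations that preserve them.

\subsubsection*{Adding a node}
An \emph{annotation} is a pair $\alpha=(y,w)$, where $w\in W$ and $y$ is the
least element of $\{z\mid\delta(y,z)\ge w\}$. It names a point of the tree at
which a new leaf is attached. A symbol $f$ is \emph{admissible} for $\alpha$ if
\begin{itemize}
\item $w=\eps$, and $f$ belongs to $\Sid$ or does not occur in $\Gamma$; or
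\item $w$ begins with a letter $i\le\ar f$, and $f=\ell(y)\notin\Sid$.
\end{itemize}
Then $\Gamma+f^\alpha$ has a new node $u=n+1$, labelled $f$, with no assigned
children and with
\begin{equation}\label{eq:ext}
\delta(u,z)=\min(w,\delta(y,z))\qquad(z\le n).
\end{equation}
The empty context has one trivial annotation, for which every symbol is
admissible. We omit the annotation if it is trivial or if $w=\eps$.

\begin{lemma}\label{lem:ext}
$\Gamma+f^\alpha$ is a context. Every context obtained from $\Gamma$ by adding
one node and no edges has this form for exactly one admissible $f^\alpha$.
\end{lemma}
\begin{proof}
Condition (C2) passes to the function \eqref{eq:ext}, admissibility gives (C1),
and (C3) is unaffected. Conversely, let $u$ be added to a nonempty context.
Formula \eqref{eq:ext} forces $w=\max_{z\le n}\delta(u,z)$, and forces $y$ to
be the least node attaining this maximum. With this choice,
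$\delta(u,z)\ge\min(w,\delta(y,z))$ by (C2). Also $\delta(u,z)\le w$, and hence
$\delta(y,z)\ge\min(w,\delta(u,z))=\delta(u,z)$. So \eqref{eq:ext} holds, and
admissibility follows from (C1).
\end{proof}

\subsubsection*{Adding an edge}
A \emph{slot} is a pair $e=(x,i)$ with $i\le\ar\ell(x)$ and $x_i$ unassigned.
Let $Y$ be the set of nodes $y$ with $\delta(x,y)\ne\eps$ and $y_i$ assigned.
If $Y$ is empty, put $\Cell_\Gamma(e)=[n]$. Otherwise let
$w=\max_{y\in Y}\delta(x,y)$, let $Y_0$ be the set of nodes attaining it, and
put
\[
\Cell_\Gamma(e)=
\begin{cases}
\{u\mid\delta(u,y_i)=v\text{ for all }y\in Y_0\}&\text{if }w=iv,\\
\{u\mid i\,\delta(u,y_i)>w\},\text{ where }y=\min Y_0,&\text{otherwise.}
\end{cases}
\]
A cell is thus the set of leaves of one subtree, from which some immediate
branches may have been removed. It plays the role of the set of referable
positions in \cite{Ham10}.

\begin{lemma}\label{lem:cell}
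Assigning $x_i:=u$ gives a context $\Gamma[e:=u]$ if and only if
$u\in\Cell_\Gamma(e)$.
\end{lemma}
\begin{proof}
Only the new instances of (C3), for the pairs $(x,z)$ with $z\in Y$, are in
question. Membership in the cell is among their consequences. Conversely,
suppose that $u$ is in the cell and $Y\neq\emptyset$, and let $y=\min Y_0$.

Let $z\in Y_0$. If $w$ begins with $i$, then (C3) holds by the definition of
the cell. If not, $i\,\delta(y_i,z_i)\ge\delta(y,z)\ge w$, and
$i\,\delta(u,z_i)\ge w$ follows by (C2).

Let $z\in Y\setminus Y_0$ and $w'=\delta(x,z)<w$. Then $\delta(y,z)=w'$, so
$i\,\delta(y_i,z_i)\ge w'$, with equality if $w'$ begins with $i$. Since
$i\,\delta(u,y_i)\ge w>w'$, condition (C2) gives the same two statements for
$i\,\delta(u,z_i)$.
\end{proof}

There is also a \emph{root slot} $\top$. Its cell contains all nodes, and
$\Gamma[\top:=u]=\Gamma$.

\subsection{Syntax and types}
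The judgment $\Gamma\vdash_e t\dashv\Gamma'$ says that $t$ fills the slot $e$
and extends $\Gamma$ to $\Gamma'$. In the rules, $n$ is the number of nodes of
$\Gamma$, and $f^\alpha$ is admissible with $\ar f=k$.

\begin{framed}
\noindent\textbf{Typing rules}
\[
\text{(Pointer)}\quad
\frac{u\in\Cell_\Gamma(e)}
{\Gamma\vdash_e\ptr{(n+1-u)}\dashv\Gamma[e:=u]}
\]
\[
\text{(Node)}\quad
\frac{u\in\Cell_{\Gamma+f^\alpha}(e)\qquad
\Gamma_{j-1}\vdash_{(u,j)}t_j\dashv\Gamma_j\quad(1\le j\le k)}
{\Gamma\vdash_e f^\alpha(t_1,\dots,t_k)\dashv\Gamma_k}
\]
where, in (Node), $u=n+1$ and $\Gamma_0=(\Gamma+f^\alpha)[e:=u]$.
\end{framed}

By induction on $t$, the data $\Gamma,e,t$ determine $\Gamma'$ and the
derivation. A \emph{closed typed term} is a term $t$ with
$\emptyset\vdash_\top t\dashv\Gamma$ for some $\Gamma$. Erasing its annotations
gives a closed raw term, whose graph we again write as $\gr(t)$.

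\begin{example}
Let $a,b$ be unary symbols and $\Sid=\emptyset$. The stream $(aab)^\omega$ is
the term $a(a^{(1,1)}(b(\ptr3)))$. The annotation says that node $2$ first
differs from node $1$ at the word $1$. The cell of its child is then
$\{u\mid\delta(u,2)=\eps\}$, which forces a new label.

The redundant term $a(a^{\alpha}(\ptr2))$ has no typing. Indeed $\alpha$ must
have the form $(1,1v)$, and the cell $\{u\mid\delta(u,2)=v\}$ does not contain
node $1$, because $\delta(1,2)=1v$.
\end{example}

\begin{theorem}[Safety]\label{th:safe}
If $\emptyset\vdash_\top t\dashv\Gamma$, then $\gr(t)$ is reduced, and the
function $\delta$ of $\Gamma$ is its function $D$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:ext} and~\ref{lem:cell}, $\Gamma$ is a context. All its
children are assigned, and they are those of $\gr(t)$. Conditions (C1) and (C3)
then give \eqref{eq:step}. Hence $\delta=D$ by Lemma~\ref{lem:D}, and the graph
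is reduced by (C1).
\end{proof}

\begin{theorem}[Uniqueness]\label{th:uniq}
Every graph is equivalent to $\gr(t)$ for exactly one closed typed term $t$.
\end{theorem}
\begin{proof}
We may assume that the graph is reduced. Search it depth-first. At each moment,
the visited nodes, the traversed edges and the restriction of $D$ form a
context, by Lemma~\ref{lem:D}. By Lemmas~\ref{lem:ext} and~\ref{lem:cell}, each
step of the search is allowed by the corresponding rule. This yields $t$.

If $t$ and $t'$ have equivalent graphs, these graphs are isomorphic by
Theorem~\ref{th:safe}. So $t$ and $t'$ have the same erasure by
Lemma~\ref{lem:dfs}. Their final functions $\delta$ both equal $D$, so their
annotations agree by Lemma~\ref{lem:ext}.
\end{proof}

\begin{remark}
For $\Sid=\Sigma$, all annotations are omitted and every cell is $[n]$. The
closed typed terms are then the closed raw terms, and we recover the syntax of
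\cite{Ham10}, up to the notation for pointers.
\end{remark}

In general, a declaration can turn out to be impossible to honour, for instance
because its word runs past a constant. For deterministic automata with output,
one local bound prevents this. Call a context \emph{narrow} if $\delta$ is not
constant on the pairs of distinct elements of any set of more than $|\Sigma|$
nodes.

\begin{proposition}[No dead ends]\label{pr:dead}
Let $\Sid=\emptyset$, and let all symbols have the same arity $k\ge1$. The
contexts in the derivation of a closed typed term are narrow. Every slot
$(x,i)$ of a narrow context can be filled by a derivation that uses only narrow
contexts.
\end{proposition}
\begin{proof}
Nodes whose pairwise values of $D$ all equal $w$ have different labels at $w$.
This gives the first claim. For the second, we prove the following by induction
on $w\in W$: if $\delta(x,z)\le w$ for all $z\ne x$, then $(x,i)$ can be filled
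using only annotation words smaller than $w$.

If the cell is nonempty, use a pointer. If it is empty, we are in the first
case of its definition, so the nodes of $Y_0$ have $\delta(x,y)=iv\le w$ for
some $v$. Fix $y\in Y_0$ and let $B=\{z\mid\delta(y_i,z)\ge v\}$. By (C3), $B$
contains $y'_i$ for every $y'\in Y_0$. As the cell is empty, each $z\in B$ has
$\delta(z,y'_i)>v$ for some $y'\in Y_0$. Moreover, $\delta(y',y'')>iv$ implies
$\delta(y'_i,y''_i)>v$. So $B$ has at most as many classes under the relation
$\delta>v$ as $Y_0$ has under $\delta>iv$. Representatives of the latter
classes, together with $x$, have all pairwise values equal to $iv$. Hence there
are fewer than $|\Sigma|$ such classes.

Add a node $u$ with annotation $(\min B,v)$. If $v\ne\eps$, label it
$\ell(y_i)$. If $v=\eps$, the classes of $B$ are the labels in use, so an
unused label is available. The new context is narrow. Indeed, a set containing
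$u$ with common value $v$ has its other members in distinct classes of $B$, and
in a set with a smaller common value we can replace $u$ by $y_i$. The node $u$
lies in the cell. Finally $v<w$, so the induction hypothesis for $v$ fills the
slots of $u$ one after another. It remains applicable because the nodes it adds
have annotation words smaller than $v$.
\end{proof}

With the rules restricted to narrow contexts, one can therefore write a term
from left to right and choose freely among the permitted constructors. Every
such beginning extends to the term of a minimal automaton.

\section{Initial Algebra Semantics}\label{sec:ini}

\subsection{Construction}
Let $I$ be the set of triples $(\Gamma,e,\Gamma')$, where $e$ is a slot of
$\Gamma$ or the root slot. Define $S:\Set^I\to\Set^I$ by
\begin{align*}
(SA)(\Gamma,e,\Gamma')={}&\{u\in\Cell_\Gamma(e)\mid\Gamma'=\Gamma[e:=u]\}\\
&+\coprod_{f^\alpha,\,\Gamma_1,\dots,\Gamma_k}\ \prod_{j=1}^{k}
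A(\Gamma_{j-1},(n+1,j),\Gamma_j).
\end{align*}
The sum ranges over the admissible $f^\alpha$ with
$n+1\in\Cell_{\Gamma+f^\alpha}(e)$ and over the sequences of contexts with
$\Gamma_k=\Gamma'$. Here $k$ and $\Gamma_0$ are as in (Node). The functor $S$
is polynomial, that is, a sum of finite products. An $S$-algebra $A$ consists
of operations $\mathsf{ptr}^A$ and $(f^\alpha)^A$ at the indices just listed.
Put $T(\Gamma,e,\Gamma')=\{t\mid\Gamma\vdash_e t\dashv\Gamma'\}$.

\begin{theorem}[Initial algebra]\label{th:ini}
With the typing rules as operations, $T$ is an initial $S$-algebra. The set
$\coprod_\Gamma T(\emptyset,\top,\Gamma)$ is in bijection with the equivalence
classes of graphs.
\end{theorem}
\begin{proof}
A term determines its derivation, so the structure map $ST\to T$ is a
bijection. A map $\phi:T\to A$ is a homomorphism exactly when, at all indices,
\begin{equation}\label{eq:fold}
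\begin{split}
\phi(\ptr{(n+1-u)})&=\mathsf{ptr}^A(u),\\
\phi(f^\alpha(t_1,\dots,t_k))&=(f^\alpha)^A(\phi(t_1),\dots,\phi(t_k)).
\end{split}
\end{equation}
By induction on terms, these equations have exactly one solution. The second
assertion is Theorem~\ref{th:uniq}.
\end{proof}

\subsection{Structural recursion and induction}
The equations \eqref{eq:fold} are the recursion principle, and the induction
principle comes from the subalgebras of $T$.

\begin{corollary}\label{cor:rec}
Every $S$-algebra defines, by \eqref{eq:fold}, a function on the equivalence
classes of graphs. A family of predicates on $T$ that holds for pointers and is
preserved by {\rm(Node)} holds for all terms.
\end{corollary}

The algebra need not satisfy any law. For example, let $\Sid=\emptyset$,
interpret pointers by $0$, and interpret each $f^\alpha$ by $1+m_1+\dots+m_k$.
The resulting function counts the distinct subtrees of a rational tree. On raw
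terms, the same recursion does not respect bisimilarity.

\section{General Functors}\label{sec:gen}

Without an order on the edges, there are neither words nor a preferred
depth-first search. We recover both by letting the term declare a linear order
on the nodes as well.

\subsection{Coalgebras}
Let $F:\Set\to\Set$ be any functor. An \emph{$F$-graph} is a finite set $X$
with a root and a map $c:X\to FX$. Two $F$-graphs are \emph{behaviourally
equivalent} if homomorphisms into a common coalgebra identify their roots. For
signatures, finite sets, multisets and probability distributions, this is the
usual bisimilarity.

By a theorem of Trnkov\'a \cite{Trn71}, every set functor agrees, on nonempty
sets and the maps between them, with one that preserves injections and finite
intersections. We may therefore assume that $F$ preserves them. For finite $X$,
each element of $FX$ then comes from a least subset of $X$, its \emph{support}.
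Let $\Sigma_k$ be the set of elements of $F[k]$ with support $[k]$. If $X$ is
finite and linearly ordered by $\prec$, each element of $FX$ is uniquely of the
form
\[
f(x_1,\dots,x_k):=F(j\mapsto x_j)(f),\qquad
f\in\Sigma_k,\quad x_1\prec\dots\prec x_k.
\]
Fix a linear order on $\Sigma=\coprod_k\Sigma_k$, and order $FX$
lexicographically by $(f,x_1,\dots,x_k)$. Then $F$ sends order embeddings to
order embeddings.

For an $F$-graph $X$, define equivalence relations $\sim_m$, with quotient maps
$\pi_m$, by the usual refinement. The relation $\sim_0$ is total, and
\[
x\sim_{m+1}y\iff F\pi_m(c(x))=F\pi_m(c(y)).
\]
By induction, $\sim_{m+1}$ refines $\sim_m$. Call $X$ \emph{simple} if some
$\sim_m$ is equality. Call it \emph{minimal} if, in addition, every node is
reachable from the root through supports. The next fact is standard
\cite{AMMS13}.

\begin{lemma}\label{lem:min}
Every $F$-graph is behaviourally equivalent to a minimal one, which is unique
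up to isomorphism.
\end{lemma}
\begin{proof}
The kernel of any homomorphism $h$ out of $X$ lies in every $\sim_m$: if
$\pi_m$ factors through $h$, so does $F\pi_m\circ c$. When the refinement
stabilises, $\pi_m$ is a homomorphism onto a quotient coalgebra. Hence $X$ is
simple exactly when all homomorphisms out of it are injective, and the stable
quotient is simple. Its reachable part is also simple, because the relations
$\sim_m$ restrict to subcoalgebras.

Two equivalent minimal $F$-graphs embed in one coalgebra with a common root.
Their intersection is a subcoalgebra containing the root, so it equals both.
\end{proof}

\subsection{Certificates}
A \emph{scale} on a nonempty finite set $X$ is a linear order $\prec$ together
with a natural number for each pair of consecutive elements. For $x\prec y$,
let $d(x,y)=d(y,x)$ be the least of the numbers between $x$ and $y$. Write
$x\equiv_m y$ if $x=y$ or $d(x,y)\ge m$. The classes of $\equiv_m$ are
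intervals, so $X/{\equiv_m}$ is linearly ordered.

Given a partial map $c$ from $X$ to $FX$, let $c_m(x)$ be the image of $c(x)$
in $F(X/{\equiv_m})$. A pair $x\prec y$ in the domain of $c$, with $d=d(x,y)$,
is \emph{consistent} if
\begin{equation}\label{eq:cons}
c_d(x)<c_d(y),\qquad\text{and}\qquad c_{d-1}(x)=c_{d-1}(y)\ \text{ if }d>0.
\end{equation}

\begin{lemma}\label{lem:local}
\begin{enumerate}[\rm(i)]
\item If $x\prec y\prec z$, and $(x,y)$ and $(y,z)$ are consistent, then so is
$(x,z)$.
\item Consistency of a pair is unaffected by passing to a larger set whose
scale induces the same $\prec$ and $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), note that equality under $c_m$ implies equality under $c_{m'}$ for all
$m'\le m$. Put $d=d(x,z)=\min(d(x,y),d(y,z))$. Then
$c_d(x)\le c_d(y)\le c_d(z)$, with at least one strict inequality. If $d>0$,
all three nodes agree under $c_{d-1}$. For (ii), the induced maps between the
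quotients are order embeddings, and so are their images under $F$.
\end{proof}

\begin{lemma}\label{lem:cert}
An $F$-graph is simple if and only if it has a scale for which all pairs are
consistent. This scale is unique.
\end{lemma}
\begin{proof}
Order the sets $X/{\sim_m}$ recursively: compare two classes of $\sim_{m+1}$
first by their $\sim_m$-classes, and then by their values under
$F\pi_m\circ c$. If $X$ is simple, this ends in a linear order on $X$ in which
all these classes are intervals. Put $d(x,y)=\max\{m\mid x\sim_m y\}$. This is
a scale with ${\equiv_m}={\sim_m}$, and \eqref{eq:cons} holds by construction.

Conversely, take a scale with all pairs consistent. We show by induction that
$\equiv_m$ equals $\sim_m$, with the same order on the classes. This is clear
for $m=0$. Assume it for $m$, and let $x\prec y$.
\begin{itemize}
\item If $d(x,y)<m$, then $x$ precedes $y$ already in $X/{\sim_m}$.
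\item If $d(x,y)=m$, then $x\sim_m y$ and $c_m(x)<c_m(y)$, so $x$ precedes $y$
in $X/{\sim_{m+1}}$.
\item If $d(x,y)>m$, the equality in \eqref{eq:cons} gives $c_m(x)=c_m(y)$, so
$x\sim_{m+1}y$.
\end{itemize}
This proves the claim for $m+1$. Since $\equiv_m$ is equality for large $m$,
the $F$-graph is simple, and the scale is the one constructed above.
\end{proof}

\subsection{Syntax and types}
A context is now either empty, or a set $[n]$ with a scale and a partial map
$c$ to $F[n]$ for which all pairs are consistent. An annotation $\alpha$
specifies a place for the node $n+1$ in the order, and numbers for the new
consecutive pairs. If the node goes between two old nodes, the smaller of its
two numbers must be the number that it replaces. Thus annotations correspond
bijectively to the extensions of the scale by one element. By
Lemma~\ref{lem:local}(ii), the result $\Gamma+\alpha$ is a context. The
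judgment $\Gamma\vdash t:u\dashv\Gamma'$ says that $t$ denotes the node $u$.

\begin{framed}
\noindent\textbf{Typing rules (general functor)}
\[
\text{(Pointer)}\quad
\frac{u\in[n]}{\Gamma\vdash\ptr{(n+1-u)}:u\dashv\Gamma}
\]
\[
\text{(Node)}\quad
\frac{f\in\Sigma_k\qquad
\Gamma_{j-1}\vdash t_j:x_j\dashv\Gamma_j\ \ (1\le j\le k)\qquad
x_1\prec\dots\prec x_k}
{\Gamma\vdash f^\alpha(t_1,\dots,t_k):u\dashv\Gamma'}
\]
where, in (Node), $u=n+1$, $\Gamma_0=\Gamma+\alpha$, and $\Gamma'$ is
$\Gamma_k$ with $c(u):=f(x_1,\dots,x_k)$. The node $u$ must be consistent with
its predecessor and its successor in the domain of $c$, when these exist.
\end{framed}

By Lemma~\ref{lem:local}(i), these two comparisons make $\Gamma'$ a context. A
typed term is \emph{closed} if $\Gamma$ is empty.

\begin{theorem}[Initial algebra and uniqueness]\label{th:gen}
The typed terms form the initial algebra of the polynomial functor, on sets
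indexed by triples $(\Gamma,u,\Gamma')$, that has one summand for each instance
of a rule. The closed terms are in bijection with the behavioural equivalence
classes of $F$-graphs. The term of a class has one node for each node of its
minimal $F$-graph.
\end{theorem}
\begin{proof}
The pair $\Gamma,t$ determines the derivation, so initiality follows as in
Theorem~\ref{th:ini}.

In the final context of a closed term, $c$ is total and all pairs are
consistent. So this context is a simple $F$-graph, by Lemma~\ref{lem:cert}.
Every node other than $1$ lies in the support of $c$ at its parent in the term,
so the $F$-graph is minimal.

Conversely, give a minimal $F$-graph its unique consistent scale. Writing each
$c(x)$ as $f(x_1,\dots,x_k)$ turns it into a graph over $\Sigma$. Search this
graph depth-first. At each moment, take the induced scale on the visited nodes,
and restrict $c$ to the nodes whose search has finished. By
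Lemma~\ref{lem:local}(ii), this is a context and every step obeys the rules.
So the $F$-graph comes from a closed term.

Finally, an isomorphism between the $F$-graphs of two closed terms preserves
the scales, by their uniqueness. It is therefore an isomorphism of graphs over
$\Sigma$. The two erasures agree by Lemma~\ref{lem:dfs}, and the annotations
agree because the final scale determines them. Lemma~\ref{lem:min} completes
the proof.
\end{proof}

Corollary~\ref{cor:rec} carries over. Each proper refinement step adds a class,
so all numbers in the annotations of a closed term with $n$ nodes are less than
$n$. An annotation therefore takes $O(\log n)$ bits.

\begin{example}
For the finite powerset functor, each $\Sigma_k$ has one element, and the
closed terms are the hereditarily finite non-well-founded sets. For
$X\mapsto A\times\mathcal D X$, where $\mathcal D$ gives the finitely supported
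distributions, a symbol is a label with a list of positive probabilities
summing to $1$. The closed terms are then the rooted finite labelled Markov
chains modulo probabilistic bisimilarity.
\end{example}

\section{The Number of Types}\label{sec:low}

Our contexts record the edges already written, which shape trees do not. We now
show that types of this size are unavoidable. From here on, $\Sigma$ is finite,
$\Sid=\emptyset$, $f$ is a symbol of maximal arity $k\ge2$, and $g$ is another
symbol.

\subsection{Type disciplines}
A \emph{discipline} consists of a set of types, a subset of \emph{closed}
types, and a set of rules. Each rule has a conclusion type. It is labelled
either by a pointer, and then has no premises, or by a symbol, and then has one
premise type for each argument. Different rules may have the same label,
premises and conclusion, which allows arbitrary annotations. Nothing need be
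finite or computable. The derivations form the initial algebra of a polynomial
functor, and each derivation erases to a raw term.

A derivation is \emph{closed} if its conclusion is a closed type. A discipline
\emph{represents} an equivalence relation on graphs if its closed derivations
erase to closed raw terms, and each class contains the graph of exactly one
closed derivation. The \emph{size} of a class is the least number of nodes of a
member. Let $Q(n)$ be the number of types that occur in the derivations for the
classes of size at most $n$. Let $L(n)$ be the largest number of nodes in these
derivations.

Section~\ref{sec:syn} gives a discipline that represents bisimilarity with
$L(n)\le n$. Isomorphism can be represented with $Q(n)=O(n^2)$: as the type of
a subterm, take the numbers of nodes written before its beginning and before
its end (compare \cite{AMR07}).

A raw term with $m$ nodes has at most $(k-1)m+1$ pointers. Hence
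\begin{equation}\label{eq:count}
\#\{t\mid |t|\le m,\text{ all pointer values}\le n\}\le
2^{O(m)}n^{(k-1)m+1}.
\end{equation}
The same bound holds for terms with one hole.

\subsection{Blocks}
For $a\ge2$, an \emph{$a$-block} is a graph with nodes $1,\dots,a$ labelled
$f$, one node $*$ labelled $g$, and root $1$. The first edges of the $f$-nodes
form the cycle $1\to2\to\dots\to a\to1$. The second child of $1$ is $*$, and
all children of $*$ are $1$. The remaining edges have arbitrary targets in
$[a]$. The number of $a$-blocks is
\[
N_a=a^{(k-1)a-1}.
\]

\begin{lemma}\label{lem:block}
Blocks are reduced, and depth-first search visits their nodes in the order
$1,\dots,a,*$. Nodes of distinct $a$-blocks have different unfoldings, except
for the nodes $*$ when $g$ is a constant.
\end{lemma}
\begin{proof}
The order of the search is immediate. Node $1$ is the only $f$-node whose
second child is labelled $g$. So the unfolding of an $f$-node determines its
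distance to node $1$ along first edges, and hence its number. It follows that
blocks are reduced, and that the unfolding of node $1$ determines all the
edges. The unfolding of any $f$-node determines that of node $1$. So does the
unfolding of $*$, if $g$ is not a constant.
\end{proof}

By this lemma and \eqref{eq:count}, the number of reduced graphs with at most
$n$ nodes is $n^{(k-1)n}$, up to a factor $2^{O(n)}$.

\subsection{Minimal representatives}
The optimal number of types is the square root of that count.

\begin{theorem}\label{th:sharp}
Every discipline that represents bisimilarity with $L(n)\le n$ for all $n$
satisfies $Q(n)\ge2^{-O(n)}n^{(k-1)n/2}$. There is such a discipline with
$Q(n)\le2^{O(n)}n^{(k-1)n/2}$.
\end{theorem}
\begin{proof}
The hypothesis on $L$ says that the closed derivations erase bijectively to the
terms of reduced graphs.

\emph{Lower bound.} For $a$-blocks $A,B$, form a graph from a copy of $A$, a
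copy of $B$, and a new root labelled $f$. The first child of the root is the
root of $A$, and its other children are the root of $B$. If $g$ is a constant,
identify the two nodes $*$. By Lemma~\ref{lem:block}, this graph is reduced
exactly when $A\ne B$. The new root causes no difficulty, since for $A\ne B$ it
is the only node from which both blocks are reachable. By the same lemma, the
term of the graph has the form $C_B[s_A]$, where the first argument $s_A$
depends only on $A$, and the surrounding term $C_B$ depends only on $B$.

Let $J$ be the set of types counted by $Q(2a+3)$, which we may assume to be
finite. For $q\in J$, put $U_{Aq}=1$ if $s_A$ has a derivation of type $q$. Put
$V_{qB}=1$ if $C_B$ has a closed derivation from an open premise of type $q$ at
its hole. Let all other entries be $0$. Each $q$ with $U_{Aq}V_{qB}=1$ gives a
different closed derivation of $C_B[s_A]$. Therefore $(UV)_{AB}$ is $1$ for
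$A\ne B$ and $0$ for $A=B$. This matrix has rank $N_a$ over $\mathbb Q$, so
$Q(2a+3)\ge N_a$. Now take $a=\lfloor(n-3)/2\rfloor$.

\emph{Upper bound.} Let $t$ be the term of a reduced graph. For each
decomposition $t=C[s]$, give the occurrence $s$ the type $\mathsf{in}(s)$ if
$|s|\le|t|/2$, and the type $\mathsf{out}(C)$ otherwise. Take as rules the
instances that occur in these labelled terms, as $t$ varies. The only closed
type is $\mathsf{out}(\square)$, where $\square$ is the bare hole.

The type $\mathsf{in}(s)$ has just one derivation, which erases to $s$. Each
rule has at most one premise of the form $\mathsf{out}(C)$. So a closed
derivation follows a single chain of such types, and the chain ends in a rule
with a label $h$, a conclusion $\mathsf{out}(C)$ and premises
$\mathsf{in}(s_1),\dots,\mathsf{in}(s_j)$. This last rule determines the whole
derivation. It occurs in only one labelled term, that of
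$t=C[h(s_1,\dots,s_j)]$, so the derivation is the one assigned to $t$. Thus the
discipline represents bisimilarity. For $|t|\le n$, each type is a term, or a
term with a hole, with at most $n/2$ nodes. Apply \eqref{eq:count}.
\end{proof}

\begin{remark}
The construction for the upper bound works for any set of closed terms, by
hiding the membership test in one rule. So the mere existence of an inductive
family is easy, and the content of Sections~\ref{sec:syn} and~\ref{sec:gen} is
that the rules are local. The lower bound shows that minimality is as costly to
type as any property of graphs, up to a factor $2^{O(n)}$. The system of
Section~\ref{sec:syn} uses at most $kn+1$ types for each reduced graph with $n$
nodes. Its value of $\log Q(n)$ is therefore within a factor $2+o(1)$ of the
optimum.
\end{remark}

\subsection{Arbitrary representatives}
A discipline might try to save types by choosing representatives that are not
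minimal. The next lemma shows that it must then give up sharing.

\begin{lemma}\label{lem:diag}
Let $v_1,\dots,v_N\in\mathbb Q^d$. Let $M$ be a multilinear form in $r$
arguments such that $M(v_{i_1},\dots,v_{i_r})=1$ whenever $i_1,\dots,i_r$ are
distinct. If $N>r(d+1)$, then $M(v_i,\dots,v_i)=1$ for some $i$.
\end{lemma}
\begin{proof}
Choose disjoint sets of indices $B_1,\dots,B_r$ in turn, each of size at most
$d+1$, so that the vectors indexed by $B_j$ affinely span all the vectors whose
indices lie outside $B_1\cup\dots\cup B_{j-1}$. Some index $i$ is left over.
In the $j$th argument of $M$, write $v_i$ as an affine combination of the
vectors indexed by $B_j$, and expand. Every value of $M$ that appears is $1$,
and the coefficients sum to $1$.
\end{proof}

\begin{theorem}\label{th:trade}
Suppose that $g$ is not a constant. For every discipline that represents
bisimilarity, and all $a\ge2$ and $m\ge1$,
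\[
L(a+m+1)\ge k^m(a+1)\qquad\text{or}\qquad
k^m\bigl(Q(k^m(a+2))+1\bigr)\ge N_a.
\]
\end{theorem}
\begin{proof}
Put $r=k^m$, and let $P$ be the complete $k$-ary tree of $f$-nodes with $r$
holes at depth $m$. For $a$-blocks $A_1,\dots,A_r$, let $z(A_1,\dots,A_r)$ be
the tree obtained by putting their unfoldings into the holes. It has at most
$r(a+2)$ distinct subtrees. If closed terms $s_j$ have the same unfoldings as
the $A_j$, then $P[s_1,\dots,s_r]$ unfolds to this tree.

When the blocks are distinct, every closed term that unfolds to
$z(A_1,\dots,A_r)$ has this form. Indeed, by Lemma~\ref{lem:block}, the subtree
at a node of $P$ occurs at no other position, and the subtrees of $A_j$ occur
only at or below the $j$th hole. A pointer and its target stand at different
positions with equal subtrees. So there is no pointer at a node of $P$, and a
pointer at or below the $j$th hole has its target there too.

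Let $J$ be the set of types counted by $Q(r(a+2))$, and suppose that the second
alternative fails. For an $a$-block $A$, define $v(A)\in\{0,1\}^J$ by putting
$v(A)_q=1$ if some derivation of type $q$ erases to a closed term with the same
unfolding as $A$. Let $M$ be the multilinear form whose coefficient at
$(q_1,\dots,q_r)$ is $1$ if $P$ has a closed derivation from open premises of
these types, and $0$ otherwise.

Each nonzero summand of $M(v(A_1),\dots,v(A_r))$ gives a different closed
derivation for $z(A_1,\dots,A_r)$. For distinct blocks there is exactly one
such derivation, and by the previous paragraph it contributes a summand. So the
value of the form is $1$.

Lemma~\ref{lem:diag} now gives a block $A$ with $M(v(A),\dots,v(A))=1$. The
derivation for $z(A,\dots,A)$ therefore erases to a term $P[s_1,\dots,s_r]$ in
which each $s_j$ is closed and has the unfolding of $A$. This term has at least
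$r(a+1)$ nodes, whereas $z(A,\dots,A)$ has at most $a+m+1$ distinct subtrees.
\end{proof}

\begin{corollary}\label{cor:trade}
Under the same hypotheses:
\begin{enumerate}[\rm(i)]
\item if $L(n)=O(n)$, then $Q(n)\ge n^{\Omega(n)}$;
\item if $Q(n)\le2^{O(n)}$, then $L(n)=\Omega(n\log n)$;
\item if $Q(n)\le n^{O(1)}$, then $L(n)\ge k^{n-o(n)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), take a sufficiently large constant $m$. The first alternative then
fails for all large $a$. For (ii) and (iii), take $a+m+1=n$. In (ii), let
$m=\lfloor\log_k(\eta\log n)\rfloor$ for a small constant $\eta>0$. In (iii),
let $a=\lceil n/\sqrt{\log n}\rceil$. Since $\log N_a=\Theta(a\log a)$, in both
cases the second alternative fails for large $n$.
\end{proof}

Theorem~\ref{th:sharp} and Corollary~\ref{cor:trade} prove Theorem~B.

\section{Variations of the Requirements}\label{sec:var}

\subsection{Isomorphism with unordered edges}
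One might keep isomorphism and drop only the order on the edges. Even the least
amount of symmetry then forces large types.

\begin{proposition}\label{pr:sym}
Let $H$ be a nontrivial group of permutations of $[k]$. Identify two graphs if
they become isomorphic after the edges of each $f$-node are permuted by an
element of $H$. Every discipline that represents this relation has
$Q(n)\ge n^{\Omega(n)}$.
\end{proposition}
\begin{proof}
Each class contains at most $|H|^a$ of the $a$-blocks, so we can choose
$N\ge N_a/|H|^a$ inequivalent ones. Let $J$ be the set of types counted by
$Q(k(a+1)+1)$, and assume that it is finite. Define $v(A)$ and $M$ as in the
proof of Theorem~\ref{th:trade}, with $m=1$, and with the present equivalence
in place of equality of unfoldings.

Join disjoint copies of distinct chosen blocks $A_1,\dots,A_k$ under a root
labelled $f$. The terms of the resulting class are those of the form
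$f(s_1,\dots,s_k)$ where, for some $h\in H$, each $s_j$ is closed and its graph
is equivalent to $A_{h(j)}$. The permutation $h$ is determined by the term.
Since the class has exactly one derivation,
\[
\sum_{h\in H}M\bigl(v(A_{h(1)}),\dots,v(A_{h(k)})\bigr)=1.
\]
If $N>k(|J|+1)$, Lemma~\ref{lem:diag} applied to this sum gives a block $A$
with $|H|\cdot M(v(A),\dots,v(A))=1$. That is impossible, because the value of
$M$ is an integer. Hence $|J|\ge N/k-1$.
\end{proof}

\begin{remark}
We give no local rules for unordered graphs up to isomorphism, and there is a
reason. Suppose that the derivations of such a system, for unbounded degree,
had polynomial size and could be checked in polynomial time. Two distinct
closed derivations, with isomorphisms onto two given graphs, would then certify
that the graphs are not isomorphic. This would put graph isomorphism in
$\mathsf{coNP}$.
\end{remark}

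\subsection{Terms that do not denote their graphs}
In a discipline, every term denotes the class of its own graph. This assumption
is needed in Theorem~B. If we drop it, the closed raw terms themselves give a
compact unique representation.

\begin{proposition}\label{pr:hotel}
Let $R$ be the set of closed raw terms, and $R_0$ the subset whose graphs are
reduced. There is a bijection $\beta:R\to R_0$ such that $\beta$ and
$\beta^{-1}$ are computable in polynomial time and
$|t|\le|\beta(t)|\le(1+o(1))|t|$. It fixes a fraction $1-o(1)$ of the terms of
$R_0$ with $n$ nodes.
\end{proposition}
\begin{proof}
As in \eqref{eq:count}, code the terms of $R$ with $n$ nodes by integers below
$K_n=c^nn^{(k-1)n+1}$, for a constant $c$, by listing the symbols and the
pointer values. Put $a(0)=1$, and let $a(n)$ be the least integer greater than
$a(n-1)$ with $N_{a(n)}\ge nK_n$. Then $n<a(n)\le n+O(n/\log n)$.

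Let $\iota(t)\in R_0$ be the term of the $a(|t|)$-block whose free edges spell
the code of $t$. The map $\iota$ is injective and increases size. It can be
computed and inverted, and its image can be recognised, in polynomial time.

Put $C=\bigcup_{j\ge0}\iota^j(R\setminus R_0)$. Let $\beta$ be $\iota$ on $C$
and the identity elsewhere. It maps $C$ bijectively onto $C\cap R_0$, so it is
a bijection onto $R_0$. To test membership in $C$, invert $\iota$ for as long
as possible, and check whether the last term is reduced. Sizes decrease along
the way, so this takes polynomial time.

Finally, a term of $R_0$ is moved only if it lies in the image of $\iota$. That
image contains at most a fraction $1/n$ of the terms of $R_0$ with $a(n)+1$
nodes, and no terms of other sizes.
\end{proof}

This is only a coding device. Recursion on $t$ need not follow the structure of
the tree denoted by $\beta(t)$.

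\section{Further Connections to Other Works}\label{sec:rel}

Depth-first terms with pointers, and their treatment as an indexed initial
algebra, are due to Hamana \cite{Ham10}. Unique representations of rational
trees can also be maintained by an algorithm, as in Mauborgne's work
\cite{Mau00}. Rational data as syntax with binding have recently been studied
by Watters \cite{Wat25}.

The refinement sequence goes back to Moore \cite{Moo56}. Trees of separating
words are familiar as the discrimination trees of automata learning \cite{KV94}
and the splitting trees of automata testing \cite{SMJ16}. There they are
computed from a given automaton. Here a term declares the tree, and the tree
constrains the rest of the term.

Linear orders on bisimilarity classes of graphs were constructed by Lisitsa and
Sazonov \cite{LS97}, and by D'Agostino, Omodeo, Policriti and Tomescu
\cite{DOPT15}. The order in Lemma~\ref{lem:cert} applies this idea to an
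arbitrary functor. Verifying it by comparing neighbours resembles the checking
of suffix arrays \cite{BK03}.

The lower bound in Theorem~\ref{th:sharp} uses the rank method for unambiguous
automata \cite{Sch78}. Proposition~\ref{pr:hotel} uses the polynomial-time
Cantor--Bernstein argument of \cite{BH77}.

\section{Conclusion}

Finite coalgebras of any set functor, taken modulo behavioural equivalence, are
the closed terms of an inductive family with local rules and no equations. For
signatures, the same approach covers every mixture of bisimilarity and
isomorphism that is specified symbol by symbol. The types are larger than shape
trees, and they have to be: Hamana's small types do not survive the passage to
minimal graphs, nor any symmetry among the edges.

Three points are not settled here. We have excluded dead ends only for
signatures of uniform arity. Theorem~\ref{th:trade} needs a second symbol of
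positive arity, although Theorem~\ref{th:sharp} does not. Finally, we do not
know whether bisimilarity can be represented with polynomially many types at
all. Under the hypotheses of Corollary~\ref{cor:trade}, any such representation
has terms of exponential size.

\end{document}
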